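\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\sym}{\mathrm{sym}}

\begin{document}

\title{Threshold Tests as Bids:\\ The Price of Bounded Communication in Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider auctions among $n$ bidders with independent values, in which each bidder can send only one of $k$ messages. Blumrosen, Nisan and Segal bounded the resulting loss in welfare and revenue when either $n$ or $k$ is held fixed, and left open how it depends on the two together. We determine this dependence.

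For a single item, we show that in the worst case over all numbers of bidders and all distributions, the best $k$-bid auction loses a fraction $(1+o(1))\frac{\pi^2}{24k^2}$ of the optimal welfare or revenue. The guarantee is achieved in dominant strategies, and does not depend on the range of the values or on their being identically distributed. The lower bound applies to every mechanism with simultaneous bids. If identical bidders must be treated identically, the worst-case loss is asymptotically twice as large. For values in $[0,1]$ with densities bounded above and below, the additive welfare loss is $\Theta(1/(nk^2))$ for all $n,k\geq 2$. Finally, when the sets of bidders who can be served form an arbitrary matroid, a $k$-bid auction loses at most a fraction $16/k^2$.

Our single-item bounds treat a bid as the outcome of threshold tests. They build on a formula of Banerjee, Kempe and Kleinberg for the probability that randomly chosen tests rank two competitors incorrectly.
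\end{abstract}

\section{Introduction} \label{sec:introduction}

A seller has one item and faces $n$ bidders, whose values are drawn independently from known distributions. If the bidders can report real numbers, she can maximize welfare with a second-price auction, or revenue with the auction of \citet{myerson}. Suppose instead that each bidder must choose one of only $k$ bids, for instance because a bid has to fit into a few bits of a packet header. How much welfare or revenue is lost? Does the seller need more bids as the market grows, or as the bidders become less alike? Should she ask all bidders the same questions?

This model is due to \citet{bn} and \citet*{bns}. For values in $[0,1]$, they showed that the additive loss is $O(1/k^2)$ for every \emph{fixed} $n$, and that it is $O(1/n)$ for $k=2$ and uniformly distributed values. They left open the behavior of the loss as a function of both parameters. For arbitrarily many bidders with different distributions, the best guarantees known to us for large $k$ come from rounding values to a grid. They give a loss of order $1/k$, with a factor that grows with the range of the values \citep{mr}.

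We resolve the question using an idea that \citet*{bkk} developed for a different purpose. They study a principal who ranks two products by giving each one a pass/fail threshold test. If the two thresholds are drawn independently from a cdf $G$, they show that products of qualities $y<x$ are ranked incorrectly with probability
\begin{equation} \label{eq:bkk}
  \tfrac12\,\bigl(1-G(x)+G(y)\bigr)^2 .
\end{equation}
They then use the convexity of this expression in $G$ to find the best distribution of tests.

A choice among $k$ bids amounts to the outcome of $k-1$ threshold tests, and both halves of this idea apply. Giving each bidder an independently shifted grid of tests produces errors governed by \eqref{eq:bkk}, whatever the number of bidders. Conversely, essentially the same expression bounds the errors of \emph{every} auction from below, with $G$ counting the thresholds in use, so that convexity yields a matching lower bound.

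We consider three settings:
\begin{enumerate}[nosep]
\item There is one item, the bidders are identical, and all of them must be given the same tests.
\item There is one item, and both the distributions and the mechanism are arbitrary.
\item The seller may serve any set of bidders that is independent in a given matroid.
\end{enumerate}

\subsection{Other Applications and Model Discussion}

The first setting describes a descending-price auction whose clock can stop at only $k-1$ prices \citep{alaei}. The mechanisms we construct for the second are, up to the choice of a tie-breaking order, the \emph{$t$-level auctions} that \citet{mr} proposed as a simple and learnable class, with $t=k-1$. Our results therefore determine how many prices or levels these formats need asymptotically.

Two assumptions should be kept in mind. Bids are sent simultaneously; with several rounds, a seller can do better with the same number of bits \citep{bns}. Also, the seller knows the distributions, and may tailor the meaning of each bid to them.

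\subsection{Our Results}

Our main result identifies the worst-case loss for a single item, including its leading constant. Formal statements are given in Sections~\ref{sec:upper} and~\ref{sec:lower}.

\begin{theorem}[Single Item: Informal]
The following hold for both welfare and revenue, with $o(1)$ terms that depend on $k$ only.
\begin{enumerate}[nosep]
\item For any number of bidders with independent values, some dominant-strategy $k$-bid auction loses at most a fraction $(1+o(1))\frac{\pi^2}{24k^2}$ of the optimum. No mechanism guarantees a smaller constant, even for i.i.d.\ bidders.
\item If i.i.d.\ bidders must be given the same tests, the worst-case loss is $(1+o(1))\frac{\pi^2}{12k^2}$.
\end{enumerate}
\end{theorem}

Thus, $(\pi/\sqrt{24}+o(1))/\sqrt{\eps}$ bids are necessary and sufficient for a $(1-\eps)$-approximation. Our bound is explicit: four bits per bidder always secure $99.5\%$ of the optimum. To leading order, bidders with different distributions are no harder to handle than identical ones.

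In the worst case, then, additional bidders neither remove the loss nor change its order. They do help when the distributions stay well behaved as the market grows. The next result, proved in Section~\ref{sec:density}, contains both rates of \citet{bns} for the uniform distribution as special cases.

\begin{theorem}[Bounded Densities: Informal]
If all values have densities on $[0,1]$ between two positive constants, then the additive welfare loss of the best $k$-bid auction is $\Theta(1/(nk^2))$, uniformly over $n,k\ge2$. The same holds for revenue under the corresponding assumption on virtual values.
\end{theorem}

Finally, in Section~\ref{sec:matroid}, we show that the quadratic rate is not special to a single item.

\begin{theorem}[Matroids: Informal]
For every matroid and all independent distributions, some dominant-strategy $k$-bid auction loses at most a fraction $16/k^2$ of the optimal welfare or revenue.
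\end{theorem}

\section{Related Work in Depth} \label{sec:related}

\subsection{Auctions with Few Bids}

The closest work is that of \citet{bns}. Besides the bounds above, they characterize optimal auctions for two bidders and for two bids, introduce the priority games that we use, and show that the rate $1/k^2$ cannot be improved for uniform values. \citet{kos} characterizes optimal auctions for identically distributed bidders more generally. Both papers find that identical bidders should be treated asymmetrically. We quantify the worst-case benefit of doing so, and our proofs do not rely on these characterizations. \citet{bf} extend the $O(1/k^2)$ bound for a fixed number of players to other single-parameter problems. The same rate appears in the analysis of priority classes by \citet{wilson}. \citet{bp} find asymmetric partitions to be optimal when the seller controls what bidders learn about their own values.

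For values in $[1,H]$, \citet{mr} show that $O(1/\eps+\log_{1+\eps}H)$ levels suffice for a $(1-\eps)$-approximation of revenue, and extend this to matroids. Our mechanisms use $O(1/\sqrt{\eps})$ bids in both settings, with no dependence on $H$.

\citet{alaei} reduce descending-price auctions with $k$ prices to a \emph{batched prophet inequality}, which is our first setting with $k$ thresholds. The arXiv version of their paper states a guarantee of $1-e^{-k}$. This cannot hold for large $k$, since two uniform bidders already force a loss of order $1/k^2$. Corollary~\ref{cor:main} gives the asymptotically tight guarantee.

\subsection{Threshold Tests and Prophet Inequalities}

\citet{bkk} study one test per competitor and i.i.d.\ qualities. Their objective is the probability of an incorrect ranking, and their main focus is on tests chosen by the competitors themselves. They do not consider the auction problem studied here.

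For $k=2$, a priority game is a stopping rule together with an order of inspection. In this case, the order-selection prophet inequality of \citet{pt} gives a guarantee of $0.745$, just below the i.i.d.\ constant that goes back to \citet{hk}. \citet{hs} relate one-bit tests of i.i.d.\ values to that constant, and show that adaptive tests do better. Our results concern the way in which the guarantee approaches $1$ as $k$ grows.

\subsection{Quantization}

Several of our tools are classical in signal processing; see \citet{gn} for a survey. These include quantizing on a transformed scale \citep{bennett}, shifting a quantizer at random \citep{roberts}, and the cube-root change of variables in our lower bound \citep{pd}. \citet{mgv} develop a high-resolution theory of quantization for computing functions. \citet{ren} design quantizers for finding the user with the largest value, and observe the benefit of giving users different quantizers. These two papers analyze given source distributions, whereas our main bounds hold uniformly over distributions and numbers of bidders.

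\section{Model and Preliminaries} \label{sec:model}

\subsection{Values, Bids and Surplus}

There are $n\geq2$ bidders with independent non-negative values of finite mean. We write the value of bidder $i$ as $v_i(U_i)$, where $v_i$ is non-decreasing and the \emph{quantiles} $U_i$ are independent and uniform on $[0,1]$. The sets of bidders who can be served are the independent sets of a matroid. In Sections~\ref{sec:upper}--\ref{sec:density}, these are the sets of size at most one. In a \emph{$k$-bid mechanism}, the bidders simultaneously submit bids from $\{0,\ldots,k-1\}$, which determine the allocation and the payments. Mechanisms and strategies may be randomized. We write $x_+=\max(x,0)$.

To treat both objectives at once, we give each bidder a non-decreasing \emph{gain function} $g_i$, and call $Y_i=g_i(U_i)$ his \emph{gain}. For welfare, $g_i=v_i$. For revenue, $g_i(u)$ is the ironed virtual value at quantile $u$. When discussing revenue, we make Myerson's assumption that each value has a continuous positive density on a compact interval, but we do not assume regularity. The \emph{surplus} of a mechanism is the expected total gain of the bidders served, and
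\[
  \OPT=\E\Bigl[\max_{S\text{ feasible}}\ \sum_{i\in S}Y_i\Bigr].
\]

We use the following results of \citet{myerson}. The optimal revenue with unrestricted bids is $\OPT$. In every interim individually rational Bayes-Nash equilibrium, revenue is at most surplus. The two are equal if the lowest types have utility zero and, in addition, either the distributions are regular or each bidder's probability of being served depends only on his gain.

The \emph{relative loss} of a mechanism is one minus the ratio of its equilibrium welfare (or revenue) to $\OPT$. Let $\eps(n,k)$ be the supremum, over single-item instances with $n$ bidders, of the smallest relative loss of a $k$-bid mechanism. We do not distinguish the two objectives in the notation, because all of our bounds hold for both. Our lower bounds concern the surplus under arbitrary strategies, so they do not depend on incentives.

\subsection{Ladders and Priority Games}

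In our mechanisms, bidder $i$ has thresholds $0\le t_{i,1}\le\cdots\le t_{i,k-1}\le1$. He \emph{passes} test $b$ if $U_i\geq t_{i,b}$, and is asked to bid the number of tests he passes.
\begin{itemize}[nosep]
\item A \emph{ladder} fixes a total order on the pairs $(i,b)$ that is increasing in $b$ for each $i$. It scans the bidders with positive bids from the highest pair to the lowest, and serves each one if this preserves feasibility.
\item A \emph{priority game} is a single-item ladder that compares bids first, and breaks ties by a fixed order on the bidders.\footnote{\citet{bns} call this a \emph{modified} priority game, because the seller keeps the item when all bids are $0$.}
\item A \emph{symmetric auction} is a priority game in which all bidders have the same thresholds and the tie-breaking order is uniformly random.
\end{itemize}
We use symmetric auctions only on \emph{symmetric instances}, in which the values are i.i.d., atomless and, in the case of revenue, regular. Let $\eps_{\sym}(n,k)$ be the analogue of $\eps(n,k)$ for these auctions and instances.

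A bidder who is served pays $v_i(t_{i,b})$, where $b$ is the smallest bid with which he would have been served. Given the other bids, he thus faces a fixed price, and the requested bid buys exactly when his quantile reaches the corresponding threshold. Hence the requested strategies are dominant and ex-post individually rational, and the lowest types have utility zero.

\begin{example}[One Bit]
Consider two bidders with values uniform on $[0,1]$, one test each, and a seller who always gives the item to the bidder with the higher conditional mean. She errs only if both values lie in the same one of the intervals cut out by the thresholds, and an interval of length $\ell$ costs $\ell^3/6$ in welfare. A common threshold of $\frac12$ therefore loses $\frac1{24}$, while the thresholds $\frac13$ and $\frac23$ lose $\frac1{54}$. The latter pair is optimal both for welfare \citep{bns} and for ranking \citep{bkk}.
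\end{example}

\subsection{Two Reductions}

The first reduction, essentially Claim~3.2 of \citet{bns}, shows that bids may be assumed to be outcomes of threshold tests.

\begin{lemma} \label{lem:threshold}
Fix an allocation rule. Any strategies can be replaced, without lowering the surplus, by strategies in which each bidder's bid is a function of his gain, and each bid is used on an interval. If the rule is a ladder, the new bids are non-decreasing in the gain.
\end{lemma}

\begin{proof}
We treat the bidders one at a time. By independence, the surplus conditioned on bidder $i$ having gain $y$ and bidding $b$ has the form $x_by+c_b$, where $x_b$ is his probability of being served. Let him submit the largest $b$ maximizing this expression. The set of $y$ leading to a given $b$ is defined by linear inequalities, so it is an interval. In a ladder, $x_b$ is non-decreasing in $b$, and therefore the largest maximizer is non-decreasing in $y$.
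\end{proof}

The second reduction removes atoms, reserve prices and ironing from our upper bounds.

\begin{lemma} \label{lem:reduction}
Fix $n$, $k$, the matroid, and one of the three classes of mechanisms above. Suppose that for all non-negative, strictly increasing and integrable gain functions (identical ones, for symmetric auctions), the class contains a mechanism with surplus at least $(1-\eps)\OPT$. Then for every instance (every symmetric instance, for symmetric auctions), it contains a mechanism with relative loss at most $\eps$.
\end{lemma}

\begin{proof}
We may assume that $\eps\le1$. Apply the hypothesis to the functions $g_i(u)_++\eta u$, where $\eta>0$. Let $q_i=\inf\{u\mid g_i(u)\ge0\}$, or $q_i=1$ if this set is empty, and raise every threshold of bidder $i$ that is below $q_i$ to $q_i$. Bidders with $U_i<q_i$ now bid $0$, and no other bid changes. Removing bidders from a greedy scan of a matroid never causes another bidder to be rejected. Hence every former winner with $U_i \geq q_i$ is still served, and almost surely no winner has negative gain. The surplus under the true gains is thus at least $(1-\eps)\OPT-n\eta$.

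There are finitely many orders, and the surplus is continuous in the thresholds, which range over a compact set. So the best surplus in the class is attained, and letting $\eta\to0$ shows that it is at least $(1-\eps)\OPT$. For welfare, this completes the proof. Revenue equals surplus for symmetric auctions by regularity, and for the other two classes after an application of Lemma~\ref{lem:threshold}.
\end{proof}

\section{Randomly Shifted Tests} \label{sec:upper}

In this section, we prove the upper bounds for a single item. By Lemma~\ref{lem:reduction}, we may assume that the gain functions are non-negative and strictly increasing. In particular, the cdf $M$ of $\max_iY_i$ is continuous.

\subsection{Bounding the Probability of an Inversion}

A \emph{scale} is a continuously differentiable, strictly increasing bijection $H:(-\infty,K]\to(0,1]$. The \emph{position} of bidder $i$ is $Z_i=H^{-1}(M(Y_i))$, where $H^{-1}(0)=-\infty$. Because $M(\max_iY_i)$ is uniform on $[0,1]$, the largest position has cdf $H$, and is almost surely less than $K$.

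Let $z_0=K-k+1$. Bidder $i$ receives an \emph{offset} $\xi_i$ that is uniform on $[z_0,z_0+1)$, and his $k-1$ tests ask whether $Z_i\geq\xi_i+j$, for $j=0,\ldots,k-2$. These are threshold tests, since $Z_i$ is non-decreasing in $U_i$. Let $R_i$ be $Z_i$ rounded down to the grid $\xi_i+\mathbb{Z}$. Because $\xi_i+k-1\geq K$, bidder $i$ passes some test if and only if $R_i\geq z_0$, and in that case $R_i$ is the hardest test he passes. Among such bidders, the item goes to one with the largest $R_i$. We analyze two versions together, indexed by $r\in\{1,2\}$:
\begin{itemize}[nosep]
\item For $r=1$, all bidders share one offset, and ties are broken by a random order. For each value of the offset, this is a symmetric auction when the bidders are identical.
\item For $r=2$, the offsets are independent. For each value of the offsets, this is a priority game in which larger offsets have higher priority.
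\end{itemize}

Consider two bidders at positions $y<x$. The probability that the lower one is ranked ahead of the higher one is $\kappa_r(x-y)$, where
\[
  \kappa_r(d)=\tfrac12\,(1-d)_+^{\,r}.
\]
For $r=1$, the grid must miss $(y,x]$, and the lower bidder must win the tie. For $r=2$, the two rounding errors are independent and uniform on $[0,1)$, and that of the higher bidder must be larger by more than $x-y$. The latter case is formula~\eqref{eq:bkk} for a periodic family of tests.

\begin{lemma} \label{lem:inversion}
Let $z_0+1\le s<K$. The probability that some bidder has a position above $s$, but no such bidder wins, is at most
\begin{equation} \label{eq:functional}
  L(s)=\int_s^K\int_{-\infty}^s\kappa_r(x-y)\,H'(x)\,\frac{H'(y)}{H(y)}\dd y\dd x .
\end{equation}
\end{lemma}

\begin{proof}
Let $H_i$ be the cdf of $Z_i$. The product $\prod_iH_i=H$ is positive and continuous on $(-\infty,K]$. Hence so is each factor, and $\sum_i\mathrm{d}H_i/H_i=\mathrm{d}H/H$.

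Suppose that the event occurs, and let $i$ be the bidder with the largest position. Then $R_i>s-1\geq z_0$, so there is a winner $j$. He has a finite position $Z_j\le s$ and is ranked ahead of $i$. A union bound over $(i,j)$ bounds the probability by
\[
  \sum_{i\neq j}\int_s^K\int_{-\infty}^s\kappa_r(x-y)\prod_{l\neq i,j}H_l(x)\dd H_j(y)\dd H_i(x).
\]
For $y\le x$, the product equals $H(x)/(H_i(x)H_j(x))$, which is at most $H(x)/(H_i(x)H_j(y))$. We substitute this bound, add the non-negative terms with $i=j$, and sum over $i$ and $j$ separately. The result is \eqref{eq:functional}.
\end{proof}

\subsection{Optimizing the Scale}

Neither the number of bidders nor their distributions appear in \eqref{eq:functional}. It only remains to choose $H$.

\begin{theorem} \label{thm:upper}
Let $k\geq3$ and $0<K\le k-2$. Every single-item instance has a priority game with relative loss at most
\[
  \frac{\pi^2}{24K^2}+e^{-2(k-2-K)} .
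\]
Every symmetric instance has a symmetric auction satisfying the same bound with $12$ in place of $24$.
\end{theorem}

For intuition, suppose that $H$ varies slowly. Then $L(s)$ is roughly $H'(s)^2/(12rH(s))$. Making this a fixed fraction of $1-H(s)$ leads to $H(z)=\sin^2(\pi z/(2K))$. This function does not vary slowly near $z=0$ relative to its size, so the proof adds a logarithmic correction. We also need an integral estimate.

\begin{lemma} \label{lem:integral}
For $\sigma\geq0$ and $r\in\{1,2\}$,
\[
  \int_0^\infty\!\!\int_0^\infty\kappa_r(a+b)\,(\sigma-a)_+\,(\sigma+b)\dd a\dd b\le\frac{\sigma^2}{12r}.
\]
\end{lemma}

\begin{proof}
We use Dirichlet's formula
\[
  \int_0^\infty\!\!\int_0^\infty a^pb^q(\ell-a-b)_+^r\dd a\dd b=\frac{p!\,q!\,r!\;\ell^{p+q+r+2}}{(p+q+r+2)!}.
\]
With $\sigma-a$ in place of $(\sigma-a)_+$, the terms linear in $a$ and $b$ cancel, and the integral equals
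$\frac{\sigma^2}{12r}-\frac{r!}{2(r+4)!}$.
This settles the case $\sigma\geq1$. Otherwise, let $\ell=1-\sigma$. Taking the positive part adds the integral of $\kappa_r(a+b)(a-\sigma)(\sigma+b)$ over $a>\sigma$, which is
\[
  \frac{r!}{2(r+4)!}\,\bigl((r+4)\sigma\ell^{r+3}+\ell^{r+4}\bigr)
  \le\frac{r!}{2(r+4)!}\,(\sigma+\ell)^{r+4}=\frac{r!}{2(r+4)!}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $c=\pi/(2K)$. The map $\theta\mapsto\theta/c+\ln\sin\theta$ is an increasing concave bijection from $(0,\pi/2]$ to $(-\infty,K]$. Write $z\mapsto\theta_z$ for its inverse, which is increasing and convex, with
\[
  \frac{\mathrm{d}\theta_z}{\mathrm{d}z}=\frac{c\sin\theta_z}{\sin\theta_z+c\cos\theta_z}\le c .
\]
We use the scale $H(z)=\sin^2\theta_z$. It satisfies $H(z)\le e^{2z}$, as well as
\[
  H'(x)\le2c\sin\theta_x\cos\theta_x,
  \qquad
  \frac{H'(y)}{H(y)}=\frac{2c\cos\theta_y}{\sin\theta_y+c\cos\theta_y}.
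\]
Only pairs with $0\le x-y\le1$ contribute to \eqref{eq:functional}. For these, $\theta_x-\theta_y\le c$, so $\sin\theta_x\le\sin\theta_y+c\cos\theta_y$ by concavity of the sine. Writing $\chi(z)=\cos\theta_z$, we obtain
\begin{equation} \label{eq:product}
  H'(x)\,\frac{H'(y)}{H(y)}\le4c^2\chi(x)\chi(y).
\end{equation}

The function $\chi$ is concave, being a decreasing concave function of a convex function. Fix $s\in[z_0+1,K)$, and let $\gamma=-\chi'(s)>0$ and $\sigma=\chi(s)/\gamma$. For $0\le a\le K-s$ and $b\geq0$, concavity gives $\chi(s+a)\le\gamma(\sigma-a)_+$ and $\chi(s-b)\le\gamma(\sigma+b)$. By \eqref{eq:product} and Lemma~\ref{lem:integral},
\[
  L(s)\le\frac{4c^2\gamma^2\sigma^2}{12r}=\frac{\pi^2}{12rK^2}\,\bigl(1-H(s)\bigr).
\]

Let $P(s)$ be the probability that the item is won by a bidder with a position above $s$, and let $\eps=\frac{\pi^2}{12rK^2}+e^{-2(k-2-K)}$. We may assume that $\eps<1$. We claim that
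\begin{equation} \label{eq:dominance}
  P(s)\geq(1-\eps)\bigl(1-H(s)\bigr)\qquad\text{for all }s\in[-\infty,K].
\end{equation}
For $s=K$, this is trivial, and for $z_0+1\le s<K$, it follows from Lemma~\ref{lem:inversion}. For smaller $s$, we have
\[
  P(s)\geq P(z_0+1)\geq1-H(z_0+1)-\frac{\pi^2}{12rK^2}\geq1-\eps,
\]
because $H(z_0+1)\le e^{2(z_0+1)}=e^{-2(k-2-K)}$.

Finally, given $t\geq0$, let $s=H^{-1}(M(t))$. A bidder with $Z_i>s$ has $Y_i>t$. So by \eqref{eq:dominance}, there is a winner with gain above $t$ with probability at least $(1-\eps)(1-M(t))$. Integrating over $t$ shows that the surplus, averaged over the offsets, is at least $(1-\eps)\OPT$. Some choice of offsets achieves this bound, and Lemma~\ref{lem:reduction} completes the proof.
\end{proof}

For example, $k=16$ and $K=10.5$ give a priority game with relative loss below $0.0047$. Taking $K=k-2-\frac32\ln k$ for large $k$ gives the following.

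\begin{corollary} \label{cor:upper}
Uniformly in $n$, we have $\eps(n,k)\le\frac{\pi^2}{24k^2}+O\bigl(\frac{\log k}{k^3}\bigr)$ and $\eps_{\sym}(n,k)\le\frac{\pi^2}{12k^2}+O\bigl(\frac{\log k}{k^3}\bigr)$.
\end{corollary}

\section{Lower Bounds for Arbitrary Tests} \label{sec:lower}

The tests of Section~\ref{sec:upper} are not coordinated across bidders, and their levels depend only on the distribution of the largest gain. We now show that a seller who optimizes all of them jointly cannot improve the worst-case constant.

\begin{theorem} \label{thm:lower}
For every $n\geq2$,
\[
  \liminf_{k\to\infty}k^2\,\eps(n,k)\geq\Bigl(1-\frac1n\Bigr)^2\frac{\pi^2}{24},
  \qquad
  \liminf_{k\to\infty}k^2\,\eps_{\sym}(n,k)\geq\Bigl(1-\frac1n\Bigr)\frac{\pi^2}{12}.
\]
The first bound holds even when only symmetric instances are considered.
\end{theorem}

\subsection{A Convex Lower Bound on the Loss}

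Suppose that all bidders have the same gain function $g\geq0$. By conditioning on all random coins and applying Lemma~\ref{lem:threshold}, we may assume that the allocation rule is deterministic, and that each bid is a step function of the bidder's quantile with at most $k-1$ thresholds. For a symmetric auction, we only condition on the tie-breaking order. Let $N(y,x)$ be the number of thresholds in $(y,x]$, summed over all bidders. Define
\[
  \psi_1(N)=\frac{n-1}{2}\,(n-N)_+,
  \qquad
  \psi_2(N)=\sum_{d=1}^{n-1}(d-N)_+ .
\]
Both functions are convex and non-increasing, and vanish for $N\geq n$. Since $\int_0^\infty u\,(d-u)_+\dd u=d^3/6$, they satisfy
\begin{equation} \label{eq:moment}
  \int_0^\infty u\,\psi_r(u)\dd u=\frac{n^4(1-1/n)^r}{12r}.
\end{equation}

\begin{lemma} \label{lem:swap}
With $r=2$ for an arbitrary mechanism and $r=1$ for a symmetric auction, the surplus falls short of $\OPT$ by at least
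\begin{equation} \label{eq:lower-functional}
  \int_0^1\int_0^x\psi_r\bigl(N(y,x)\bigr)\,\bigl(g(x)-g(y)\bigr)\,y^{n-2}\dd y\dd x .
\end{equation}
\end{lemma}

\begin{proof}
The \emph{regret} at a profile is the largest gain minus the gain obtained. Fix quantiles $y<x$, neither of which is a threshold, and two bidders who have no threshold in $(y,x]$. Fix the other $n-2$ quantiles below $y$; such choices have measure $y^{n-2}$. The two ways of assigning $x$ and $y$ to the two bidders produce the same bids, and hence the same outcome. In at least one of them, the bidder with quantile $x$ loses, and the regret is at least $g(x)-g(y)$. No profile is counted twice, because a profile determines its two highest bidders and their quantiles.

It remains to count the pairs. At least $n-N$ bidders have no threshold in $(y,x]$, where $N=N(y,x)$, so there are at least $\binom{(n-N)_+}{2}=\psi_2(N)$ pairs. In a symmetric auction, $N$ is a multiple of $n$. There are then $\binom n2$ pairs if $N=0$ and none otherwise, which is $\psi_1(N)$ in both cases.
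\end{proof}

If $G(x)=N(0,x)/n$ denotes the average number of thresholds that a bidder has below $x$, then $\psi_2(N(y,x))/n^2$ is close to $\frac12(1-G(x)+G(y))_+^2$ for large $n$. Thus \eqref{eq:lower-functional} is a weighted form of the functional of \citet{bkk}, and it is again convex in $G$.

\subsection{The Hardest Distribution}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $g^*(u)=\sqrt{u^n/(1-u^n)}$. Under this gain function, the largest gain exceeds $t$ with probability $1/(1+t^2)$, so $\OPT=\pi/2$. The derivative $(g^*)'(u)=\frac n2u^{n/2-1}(1-u^n)^{-3/2}$ is increasing. Define
\[
  \omega(u)=\bigl((g^*)'(u)\,u^{n-2}\bigr)^{1/3}=\Bigl(\frac n2\Bigr)^{1/3}\frac{u^{n/2-1}}{\sqrt{1-u^n}} .
\]
The substitution $u^{n/2}=\sin\theta$ shows that $\bigl(\int_0^1\omega\bigr)^3=\pi^3/(2n^2)$.

Fix $0<\alpha<\beta<1$. Let $g$ agree with $g^*$ on $[0,\beta]$, and follow the tangent line at $\beta$ afterwards. Then $0\le g\le g^*$, so $\OPT\le\pi/2$. For welfare, take $v=g$. For revenue, take $v(u)=\frac1{1-u}\int_u^1g$. Its derivative $(v(u)-g(u))/(1-u)$ is positive and continuous, and constant on $[\beta,1)$. Its virtual value is $-\frac{\mathrm d}{\mathrm du}\bigl((1-u)v(u)\bigr)=g(u)$. In both cases, we obtain a symmetric instance with gain function $g$.

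We restrict \eqref{eq:lower-functional} to $[\alpha,\beta]$ and use the coordinate $\zeta(u)=\int_\alpha^u\omega$. Write $I=\zeta(\beta)$, $z=\zeta(y)$ and $h=\zeta(x)-\zeta(y)$. For $k\geq3$, let $h_0=I/(k-1)$ and $J=I-h_0$, and keep only the region $0\le z\le J$, $0\le h\le h_0$. The functions $g'$ and $\omega$ are positive and continuous on $[\alpha,\beta]$. Hence, as $k\to\infty$, we have uniformly on this region that
\[
  \bigl(g(x)-g(y)\bigr)\,y^{n-2}\dd y\dd x
  =\frac{\bigl(g(x)-g(y)\bigr)\,y^{n-2}}{\omega(x)\,\omega(y)}\dd z\dd h
  =(1+o(1))\,h\dd z\dd h .
\]
The error term does not depend on the mechanism.

There are at most $m=n(k-1)$ thresholds. For fixed $h$, each of them is counted in $N(y,x)$ for a set of $z$ of measure at most $h$. So the average of $N(y,x)$ over $z\in[0,J]$ is at most $mh/J$. By Jensen's inequality and monotonicity of $\psi_r$, the shortfall is at least
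\[
  (1-o(1))\int_0^{h_0}h\,J\,\psi_r(mh/J)\dd h
  =(1-o(1))\,\frac{J^3}{m^2}\cdot\frac{n^4(1-1/n)^r}{12r},
\]
where we used $mh_0/J\geq n$ and \eqref{eq:moment}. Dividing by $\OPT\le\pi/2$, the relative loss is at least
\[
  (1-o(1))\,\frac{2n^2I^3}{\pi}\cdot\frac{(1-1/n)^r}{12rk^2}.
\]
As $\alpha\to0$ and $\beta\to1$, the factor $2n^2I^3/\pi$ tends to $\pi^2$.
\end{proof}

Together with Corollary~\ref{cor:upper}, this determines both constants.

\begin{corollary} \label{cor:main}
For both welfare and revenue, as $k\to\infty$,
\[
  \sup_n\eps(n,k)=(1+o(1))\,\frac{\pi^2}{24k^2},
  \qquad
  \sup_n\eps_{\sym}(n,k)=(1+o(1))\,\frac{\pi^2}{12k^2}.
\]
\end{corollary}

A hard instance remains hard after adding bidders of arbitrarily small value. Hence $k^2\eps(n,k)\to\pi^2/24$ whenever $n$ and $k$ both tend to infinity, at any relative speed.

\section{Bidders with Bounded Densities} \label{sec:density}

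The hard distribution of Section~\ref{sec:lower} changes with $n$. We now consider gains that satisfy fixed density bounds, but need not be identically distributed.

\begin{theorem} \label{thm:density}
Let $0<\lambda\le1\le\Lambda$. Suppose that every gain $Y_i$ is at most $1$, and that its distribution has a density between $\lambda$ and $\Lambda$ on $(0,1]$. For all $n,k\geq2$, the best $k$-bid auction for a single item falls short of $\OPT$ by $\Theta(1/(nk^2))$, with constants depending only on $\lambda$ and $\Lambda$. The upper bound is achieved by a priority game.
\end{theorem}

Gains may be negative. In particular, the theorem covers revenue for uniform values, where $Y_i=2U_i-1$. For the upper bound, we use common tests near the top of the range. We add one staggered test per bidder, in the spirit of the one-bit auction of \citet{bns}, for the event that all common tests are failed.

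\begin{proof}
For the lower bound, we again assume that the allocation is deterministic and that bids are step functions of the gains. Let $Q=[1-\frac1{2\Lambda n},1]$, and fix two bidders. With probability at least $\frac12$, all other gains lie below $Q$. The two bidders' thresholds cut $Q$ into fewer than $2k$ intervals. By the exchange argument of Lemma~\ref{lem:swap}, an interval of length $\ell$ contributes at least $\frac12\cdot\lambda^2\ell^3/6$ to the expected regret. The cubes of the lengths sum to at least $|Q|^3/(2k)^2$, and different pairs account for disjoint sets of profiles. The shortfall is therefore at least
\[
  \binom n2\cdot\frac{\lambda^2}{12}\cdot\frac{1}{(2\Lambda n)^3(2k)^2}=\Omega\Bigl(\frac1{nk^2}\Bigr).
\]

For the upper bound, we state thresholds in terms of gains. Let $x_j=1-\frac4{\lambda n}\ln\frac{k-1}j$ for $j=1,\ldots,k-1$, so that $x_{k-1}=1$. Every bidder is tested at $(x_1)_+,\ldots,(x_{k-2})_+$. The remaining test of bidder $i$ is at $(x_1-\frac2{\lambda i})_+$, and larger indices have higher priority. We will use that $\Pb[Y_i<x]\le e^{-\lambda(1-x)}$ for $x\in[0,1]$. There is no regret if all gains are negative.

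Suppose first that the largest gain is non-negative and lies in $[x_j,x_{j+1})$, an interval of length $\ell_j\le\frac4{\lambda nj}$. The regret is at most $\ell_j$, and is zero unless a second non-negative gain lies in the same interval. This case contributes at most
\[
  \ell_j\cdot(n\Lambda\ell_j)^2\cdot e^{-\lambda(n-2)(1-x_{j+1})}
  \le e^2n^2\Lambda^2\ell_j^3\Bigl(\frac{j+1}{k-1}\Bigr)^4
  =O\Bigl(\frac{j}{nk^4}\Bigr).
\]
The sum over $j\le k-2$ is $O(1/(nk^2))$.

If $x_1\le0$, we are done. Otherwise, condition on all gains being below $x_1$, an event of probability at most $(k-1)^{-4}$. The gains remain independent, with densities at least $\lambda$ on $(0,x_1)$. Let $\delta_i=\min(x_1,\frac2{\lambda i})$. The regret is at most $\delta_i$ if bidder $i$ wins, and at most $\delta_1=x_1$ if nobody does. Its conditional expectation is thus at most
\[
  \delta_n+\sum_{i=1}^{n-1}(\delta_i-\delta_{i+1})\cdot\Pb[\text{bidders }i+1,\ldots,n\text{ all bid }0].
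\]
Whenever $\delta_i>\delta_{i+1}$, we have $\delta_j=\frac2{\lambda j}$ for all $j>i$, so the probability is at most $\prod_{j>i}(1-\frac2j)=\frac{i(i-1)}{n(n-1)}$. Also, $\delta_i-\delta_{i+1}\le\frac2{\lambda i(i+1)}$. The expression is therefore at most $\frac4{\lambda n}$, and this case contributes $O(1/(nk^4))$.
\end{proof}

\section{Auctions with Matroid Constraints} \label{sec:matroid}

Under a general matroid constraint, different bidders may compete at very different values, so that no single scale suits all of them. We instead build one scale per bidder, from the distribution of the price he would face with unrestricted bids.

\begin{theorem} \label{thm:matroid}
For every matroid, all independent distributions, and every $k\geq2$, some ladder has relative loss at most $16/k^2$.
\end{theorem}

By Theorem~\ref{thm:lower}, the constant cannot be reduced below $\pi^2/24$.

\subsection{Separating the Bidders}

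By Lemma~\ref{lem:reduction}, we may assume that the gains are positive and atomless. A loop is never served, and a coloop can always be served without affecting anyone else, so we assume that there are neither. Let $B$ be the basis of largest total gain. The \emph{critical value} of bidder $i$ is
\[
  T_i=\min\bigl\{t\geq0\bigm| i\text{ is not spanned by }\{j\neq i\mid Y_j>t\}\bigr\}.
\]
It is independent of $Y_i$, and almost surely $i\in B$ if and only if $Y_i>T_i$. Since $T_i$ equals one of the other gains, it has a finite mean, and its cdf $p_i$ is continuous with $p_i(0)=0$.

We will give each bidder $k-1$ positive thresholds on his gain. Let $\hat Y_i$ be the largest threshold that bidder $i$ passes, or $0$ if there is none. Our ladder orders the tests by their thresholds, breaking ties by index. It therefore serves a feasible set $\hat B$ maximizing $\sum_{i\in\hat B}\hat Y_i$. The first lemma shows that rounding a bidder's gain is costly only when it crosses his critical value.

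\begin{lemma} \label{lem:decouple}
The surplus falls short of $\OPT$ by at most $\sum_i\E[Y_i-\hat Y_i;\ \hat Y_i\le T_i<Y_i]$.\footnote{We write $\E[X;\,\mathcal{A}]$ for the expectation of $X$ times the indicator of the event $\mathcal{A}$.}
\end{lemma}

\begin{proof}
If $\hat Y_i>T_i$, then every bidder $j$ scanned before $i$ has $Y_j\geq\hat Y_j\geq\hat Y_i>T_i$. These bidders do not span $i$, so $i\in\hat B$. Hence every $i\in B\setminus\hat B$ satisfies $\hat Y_i\le T_i<Y_i$. By optimality of $\hat B$,
\[
  \sum_{j\in\hat B\setminus B}Y_j\geq\sum_{j\in\hat B\setminus B}\hat Y_j\geq\sum_{i\in B\setminus\hat B}\hat Y_i ,
\]
so the total gain of $B$ exceeds that of $\hat B$ by at most $\sum_{i\in B\setminus\hat B}(Y_i-\hat Y_i)$.
\end{proof}

Next, we assign each bidder a budget to which his term will be charged. Let
\[
  w_i=\E\bigl[\sqrt{p_i(Y_i)}\bigr],
  \qquad
  C_i=\E\bigl[Y_i\sqrt{p_i(Y_i)}\bigr]+w_i\,\E[T_i].
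\]
To bound the total budget, we combine a standard two-copy sampling argument with a comparison between critical values and the optimum, of the kind used for matroid prophet inequalities \citep{kw}.

\begin{lemma} \label{lem:budget}
$\sum_iC_i\le4\,\OPT$.
\end{lemma}

\begin{proof}
Draw an independent copy $Y'$ of the gains, and keep each bidder independently with probability $\frac12$. Let $B'$ be the feasible set of kept bidders with the largest total gain under $Y'$.

Fix $i$ and $t$, and let $D$ be the set of kept bidders $j\neq i$ with $Y'_j>t$. The union of two independent copies of $D$ contains each $j\neq i$ independently, with probability at most $\Pb[Y_j>t]$. So with probability at least $p_i(t)$, the union does not span $i$, in which case neither copy does. Hence $D$ fails to span $i$ with probability at least $\sqrt{p_i(t)}$, and
\begin{equation} \label{eq:sample}
  \Pb[i\in B'\mid Y'_i=t]\geq\tfrac12\sqrt{p_i(t)} .
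\end{equation}
Because $\E[\sum_{i\in B'}Y'_i]\le\OPT$, it follows that $\sum_i\E[Y_i\sqrt{p_i(Y_i)}]\le2\,\OPT$.

For every $t$, the set $\{i\in B'\mid T_i>t\}$ is feasible and is spanned by $\{j\mid Y_j>t\}$. Its size is therefore at most the rank of the latter set, which is $|\{j\in B\mid Y_j>t\}|$. Integrating over $t$ gives $\sum_{i\in B'}T_i\le\sum_{j\in B}Y_j$. Now $B'$ is independent of $Y$, and $\Pb[i\in B']\geq w_i/2$ by \eqref{eq:sample}. Taking expectations yields $\sum_iw_i\E[T_i]\le2\,\OPT$.
\end{proof}

\subsection{Choosing One Bidder's Tests}

\begin{lemma} \label{lem:single}
Each bidder $i$ can be given $k-1$ positive thresholds such that
$\E[Y_i-\hat Y_i;\ \hat Y_i\le T_i<Y_i]\le4C_i/k^2$.
\end{lemma}

\begin{proof}
We drop the index $i$. If $w=0$, then $\Pb[T<Y]=\E[p(Y)]=0$, and any thresholds will do. Otherwise, define
\[
  \phi(t)=1-\sqrt{p(t)},
  \qquad
  \mu(t)=\tfrac1w\,\E\bigl[\sqrt{p(Y)};\ Y>t\bigr].
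\]
Both functions are continuous and non-increasing, equal $1$ at $t=0$, and vanish at infinity. Let $\delta=2/k^2$, and choose $0=a_k<a_{k-1}<\cdots<a_1<a_0=\infty$ with $\phi(a_j)+\mu(a_j)=j^2\delta$. The thresholds are $a_1,\ldots,a_{k-1}$.

Since $T$ is atomless and independent of $Y$, gains in $[a_j,a_{j-1})$ contribute
\begin{equation} \label{eq:cell}
  \E[Y-a_j;\ a_j\le T<Y<a_{j-1}]
  =\int_{a_j}^{a_{j-1}}\E\bigl[p(Y)-p(a_j);\ s<Y<a_{j-1}\bigr]\dd s .
\end{equation}
Fix $s\in[a_j,a_{j-1})$. Let $\Delta=\phi(a_j)-\phi(a_{j-1})$, and define $x\geq0$ by $\mu(s)-\mu(a_{j-1})=x\delta$. For $Y$ in this interval, $p(Y)-p(a_j)\le2\sqrt{p(Y)}\,\Delta$, so the integrand of \eqref{eq:cell} is at most $2w\,\Delta\,x\delta$.

The sum $\phi+\mu$ decreases by $(2j-1)\delta$ over the interval, and $\mu$ alone decreases by $x\delta$ after $s$. Therefore,
\[
  \Delta\le(2j-1-x)\,\delta
  \qquad\text{and}\qquad
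  \phi(s)+\mu(s)\geq\bigl((j-1)^2+x\bigr)\,\delta .
\]
Moreover, $x(2j-1-x)\le(j-1)^2+x$, because the difference between the two sides is $(j-1-x)^2$. So the integrand is at most $2w\delta\,(\phi(s)+\mu(s))$. Summing over $j$ and using $\phi\le1-p$, the total is at most
\[
  2\delta\,\Bigl(w\int_0^\infty\bigl(1-p(s)\bigr)\dd s+w\int_0^\infty\mu(s)\dd s\Bigr)
  =2\delta\,\Bigl(w\,\E[T]+\E\bigl[Y\sqrt{p(Y)}\bigr]\Bigr)=\frac{4C}{k^2}. \qedhere
\]
\end{proof}

By Lemmas~\ref{lem:decouple}, \ref{lem:budget} and~\ref{lem:single}, the shortfall is at most $\frac4{k^2}\sum_iC_i\le\frac{16}{k^2}\,\OPT$. This proves Theorem~\ref{thm:matroid}.

\section{Conclusions} \label{sec:conclusions}

We determined how the loss from bounded communication depends on the numbers of bidders and bids. For a single item, the worst-case relative loss is asymptotically $\pi^2/(24k^2)$. Independently shifted tests achieve it, and identical tests lose twice as much. Under bounded densities, the additive loss is $\Theta(1/(nk^2))$, and the worst-case rate $1/k^2$ extends to all matroids.

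Several constants remain undetermined. Our single-item bounds meet as $n$ and $k$ grow, but they do not give the exact worst case for a fixed $k$, and for a fixed $n$ they differ by a factor of $(1-1/n)^2$. For matroids, the best constant lies between $\pi^2/24$ and $16$, and it would be interesting to know whether a single item is the hardest case.

Beyond matroids, lowering one bidder's gain can raise another bidder's critical value, and the proof of Lemma~\ref{lem:decouple} no longer applies. We do not know whether $O(1/\sqrt\eps)$ bids suffice for matchings, or whether any number of bids independent of $n$ suffices for general downward-closed constraints.

\end{document}
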